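\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Sharp conditions for existence and sphericity of minimizers\\ in a liquid drop model with fractional perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We minimize, at fixed volume, the sum of the fractional $s$-perimeter and a repulsive potential with kernel $g$. We first prove that minimizers exist for every volume if $g(x)\le|x|^{-N-s}$ on arbitrarily large balls, with no monotonicity assumption, and that this bound cannot be raised. Secondly, for radial non-increasing kernels with a regular tail, we give a necessary and sufficient condition for minimizers to approach a ball as the volume diverges. Finally, we prove that minimizers of large volume are exactly balls below a sharp threshold, which is the point where half-spaces stop minimizing. For fast-decaying kernels the two thresholds always differ, so there is an intermediate regime in which minimizers converge to a ball without being balls.
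\end{abstract}

\tableofcontents

\section{Introduction}
Let $N\ge2$ and $s\in(0,1)$. This paper concerns the minimization problem
\begin{equation}\label{problem}
e(m):=\inf\{\cE(E)\mid E\subset\R^N,\ |E|=m\},\qquad \cE(E):=P_s(E)+V_g(E),
\end{equation}
where $m>0$ and
\[
P_s(E):=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{N+s}},\qquad V_g(E):=\int_E\int_E g(x-y)\,dx\,dy .
\]
The fractional perimeter $P_s$ holds the set together, while the kernel $g\ge0$ pushes it apart. The hypotheses on $g$ are listed in Section \ref{secMain}.

With the classical perimeter in place of $P_s$, $N=3$ and $g(x)=|x|^{-1}$, this is Gamow's model of the atomic nucleus. Kn\"upfer and Muratov \cite{KM} and Lu and Otto \cite{LO} proved that it has no minimizer of large volume, and Chodosh and Gianocca \cite{CG} recently determined its minimizers. Faster decay of $g$ changes the picture. Pegon \cite{Peg} showed that, if the first moment of $g$ is below an explicit threshold, minimizers of large volume exist and approach a ball. Merlet and Pegon \cite{MP} in the plane, and Goldman, Merlet and Pegon \cite{GMP} in every dimension, proved under further conditions on $g$ that they are balls. Recent existence results for such kernels can be found in \cite{BDT,CDR}.

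For the fractional perimeter, balls are minimizers at small volume by the work of Figalli, Fusco, Maggi, Millot and Morini \cite{FFMMM}; see also \cite{Car} for general kernels and \cite{dCNRV} for differences of fractional perimeters. The closest work to ours, and to our knowledge the best available for large volumes, is that of Novaga and Onoue \cite{NO}. They consider even kernels which are non-increasing along rays, and prove that minimizers exist for every volume if
\begin{equation}\label{NO1}
\limsup_{|x|\to\infty}|x|^{N+s}g(x)<1 .
\end{equation}
They also prove that rescaled minimizers converge in $L^1$ to a ball as $m\to\infty$ if $g$ is radial and
\begin{equation}\label{NO2}
\sup_{x\ne0}|x|^{N+s}g(x)<1,\qquad \lim_{|x|\to\infty}|x|^{N+s}g(x)=0 .
\end{equation}
Their preprint leaves any stronger convergence open, for lack of uniform density estimates.

The difficulty can be seen as follows. If $g$ is integrable, then $\cE$ is, up to a constant, the nonlocal perimeter with kernel $|x|^{-N-s}-g(x)$. At the scale of a large drop this kernel looks like a multiple of $|x|^{-N-s}$. At unit scale it need be neither monotone nor positive, so rearrangement does not apply and fine structures may lower the energy.

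We improve both theorems of \cite{NO} to sharp ones. First, we remove monotonicity from the existence theorem and replace \eqref{NO1} by the inequality $g\le|x|^{-N-s}$ on a sequence of larger and larger balls. For radial non-increasing kernels this covers the borderline constant $1$, and turns the $\limsup$ in \eqref{NO1} into a $\liminf$. Conversely, every such kernel that vanishes at infinity and eventually exceeds $|x|^{-N-s}$ can be changed on a bounded set so that existence fails for all large volumes.

Secondly, we attach to $g$ two constants $\gamma_0\le\gamma_1$, which measure the strength of the repulsion in the bulk and at a flat interface. Minimizers converge to a ball if and only if $\gamma_0<1$. Balls are the unique minimizers of large volume if $\gamma_1<1$, and are not minimizers if $\gamma_1>1$. In particular, under \eqref{NO2} minimizers of large volume are \emph{exactly} balls.

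The proof of sphericity uses no regularity theory. Its main ingredient is a localization, by reflections and averaging over scales, of the inequalities which define $\gamma_0$ and $\gamma_1$. We combine it with the nonlocal calibrations of Cabr\'e \cite{Cab} and Pagliari \cite{Pag}, and with Christ's quantitative Riesz inequality \cite{Chr}. The use of the latter to obtain balls at large mass goes back to Frank and Lieb \cite{FL}, in a flocking model.

The paper is organized as follows. Section \ref{secMain} states the results and Section \ref{secPre} collects three preliminary lemmas. Existence and regularity are proved in Section \ref{secEx}, and non-existence in Section \ref{secNon}. Section \ref{secLarge} deals with large volumes.

\section{Main results}\label{secMain}
All sets are measurable and are identified up to null sets. We write $B_r:=B_r(0)$ and
\[
k(x):=|x|^{-N-s},\qquad K:=k-g .
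\]
For the existence of minimizers we assume:
\begin{itemize}
\item[(h1)] $g$ is non-negative and even, and $g\in L^1(\R^N)+L^\infty(\R^N)$.
\item[(h2)] The set $\{g\le k\}$ contains balls of arbitrarily large radius.
\end{itemize}
For the study of large volumes we assume:
\begin{itemize}
\item[(h3)] $g\in L^1_{loc}(\R^N)$ is non-negative, non-zero, radial and non-increasing in $|x|$, and the limit $\beta:=\lim_{|x|\to\infty}|x|^{N+s}g(x)$ exists and satisfies $\beta<1$.
\end{itemize}

\begin{remark}\label{remHyp}
A non-negative, even, locally integrable kernel with \eqref{NO1} satisfies (h1) and (h2). If $g$ is radial and non-increasing, (h2) already follows from $\liminf_{|x|\to\infty}|x|^{N+s}g(x)<1$. Indeed, $g\le\theta k$ on $\partial B_r$ with $\theta<1$ gives $g\le k$ for $r\le|x|\le\theta^{-1/(N+s)}r$.

Under (h3), the bound $g(x)|B_{|x|}|\le\int_{B_{|x|}}g$ shows that $g(x)=o(|x|^{-N})$ at the origin. Hence $g\le C_gk$ for some constant $C_g$, $g\in L^1(\R^N)$, and (h1), (h2) hold.
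\end{remark}

\begin{theorem}\label{thmEx}
Assume (h1) and (h2). Then Problem \eqref{problem} has a minimizer for every $m>0$. Every minimizer is bounded, and its boundary is of class $C^{1,\alpha}$, for some $\alpha\in(0,1)$, outside a closed set of Hausdorff dimension at most $N-3$.
\end{theorem}

The second theorem shows that $k$ cannot be replaced in (h2) by $k+\omega$, however fast the positive decreasing function $\omega(|x|)$ decays.

\begin{theorem}\label{thmNon}
Let $g_0\in L^1_{loc}(\R^N)$ be radial, non-increasing and vanishing at infinity, with $g_0(x)>k(x)$ for all large $|x|$. Then there are $L,m_0>0$ such that Problem \eqref{problem} with $g=g_0+\chi_{B_L}$ has no minimizer for any $m>m_0$.
\end{theorem}

We now define the two thresholds. For an even kernel $J$ and a ball $\Omega$, set
\[
P_J(F):=\int_F\int_{F^c}J(x-y)\,dy\,dx,\qquad
P_J(F;\Omega):=\frac12\iint_{\R^{2N}\setminus(\Omega^c)^2}|\chi_F(x)-\chi_F(y)|J(x-y)\,dx\,dy,
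\]
so that $P_s=P_k$. Let $\HH:=\{x_N<0\}$. We denote by $\gamma_0$ and $\gamma_1$ the least constants such that
\begin{align}
P_g(F)&\le\gamma_0P_s(F)&&\text{for all bounded $F$},\label{g0}\\
P_g(F;\Omega)-P_g(\HH;\Omega)&\le\gamma_1\big(P_s(F;\Omega)-P_s(\HH;\Omega)\big)&&\text{for all $\Omega$ and $F$ with $F\Delta\HH\subset\Omega$}.\label{g1}
\end{align}
Thus $\gamma_1\le1$ means that half-spaces minimize $P_s-P_g$ under compact perturbations. If $|E|=|B_R|$, the Fraenkel asymmetry of $E$ is $\alpha(E):=\min_x|E\Delta B_R(x)|/|B_R|$.

\begin{theorem}\label{thmConv}
Assume (h3), and for each $m>0$ let $E_m$ be a minimizer of volume $m$. Then $\alpha(E_m)\to0$ as $m\to\infty$ if and only if $\gamma_0<1$.
\end{theorem}

\begin{theorem}\label{thmBall}
Assume (h3).
\begin{itemize}
\item[(i)] If $\gamma_1<1$, then balls are the unique minimizers for all large $m$. More precisely, for every $\gamma\in(\gamma_1,1)$ there is $m_0$ such that, whenever $|E|=|B_R|\ge m_0$,
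\[
\cE(E)-\cE(B_R)\ge(1-\gamma)\big(P_s(E)-P_s(B_R)\big).
\]
\item[(ii)] If $\gamma_1>1$, then for all large $m$ the ball is not a minimizer.
\end{itemize}
\end{theorem}

The two constants are compared with each other, and with pointwise bounds, as follows.

\begin{proposition}\label{propConst}
Assume (h3). Then $\beta\le\gamma_0\le\gamma_1\le\sup g/k$. If $g\le k$, then $\gamma_1<1$. If $\gamma_0>\beta$, then $\gamma_0<\gamma_1$.
\end{proposition}

Both constants are positive, and are multiplied by $\tau$ when $g$ is. We therefore obtain:

\begin{corollary}\label{cor}
Assume (h3). If $g\le k$, and in particular under \eqref{NO2}, balls are the unique minimizers for all large volumes.

If $\beta=0$, then $0<1/\gamma_1<1/\gamma_0<\infty$, and the minimizers of $P_s+\tau V_g$ with $\tau>0$, which exist for every volume, behave as follows as $m\to\infty$:
\begin{itemize}
\item for $\tau<1/\gamma_1$ they are eventually balls;
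\item for $1/\gamma_1<\tau<1/\gamma_0$ their asymmetry tends to zero, but eventually none of them is a ball;
\item for $\tau\ge1/\gamma_0$ their asymmetry does not tend to zero.
\end{itemize}
\end{corollary}

\begin{remark}
We do not decide whether large balls are minimizers at the single value $\gamma_1=1$. Also, Theorem \ref{thmNon} shows that the tail $k$ is optimal, but does not claim non-existence for every kernel with a larger tail.
\end{remark}

\section{Preliminary results}\label{secPre}
Set $q:=(N-s)/N$ and $I_J(A,B):=\int_A\int_BJ(x-y)\,dy\,dx$. We use two known facts. The isoperimetric inequality \cite{FS} states that $P_s(E)\ge c_*|E|^q$ if $|E|<\infty$, with equality only for balls. Intersecting a set of finite measure with a half-space does not increase $P_s$ \cite[Lemma B.1]{FFMMM}, so $e$ is non-decreasing.

For disjoint sets $A,B$ we have, whenever the terms are finite,
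\begin{equation}\label{union}
P_J(A\cup B)=P_J(A)+P_J(B)-2I_J(A,B),\qquad \cE(A\cup B)=\cE(A)+\cE(B)-2I_K(A,B).
\end{equation}
In particular, for $F\subset E$,
\begin{equation}\label{remove}
\cE(E\setminus F)\le\cE(E)-c_*|F|^q+2I_k(F,E\setminus F).
\end{equation}

In \cite{NO} volumes are adjusted by dilations, which requires monotonicity of $g$. We add a ball instead.

\begin{lemma}[Adding a ball]\label{lemAdd}
Assume (h1) and let $M>0$. There is $C=C(N,s,g,M)$ such that $|V_g(E)-V_g(F)|\le C|E\Delta F|$ if $|E|,|F|\le M$. Moreover, for every ball $B$ of radius $r$ with $|E\cup B|\le M$,
\[
\cE(E\cup B)\le\cE(E)+C(1+r^{-s})|B\setminus E| .
\]
\end{lemma}
\begin{proof}
We have $V_g(E)-V_g(F)=\int(\chi_E-\chi_F)\,g*(\chi_E+\chi_F)$, and the convolution is bounded by (h1). By submodularity of $P_s$, the isoperimetric inequality, and $t^q\ge t$ on $[0,1]$,
\[
P_s(E\cup B)-P_s(E)\le P_s(B)-P_s(E\cap B)\le c_*\big(|B|^q-|E\cap B|^q\big)\le c_*|B|^{q-1}|B\setminus E|.\qedhere
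\]
\end{proof}

Next we record the usual De Giorgi iteration; compare \cite{dCNRV,FFMMM}.

\begin{lemma}[Iteration]\label{lemIter}
For every $C_0$ there is $c_0=c_0(N,s,C_0)>0$ such that the following hold for all $d>0$.
\begin{itemize}
\item[(i)] Let $\phi\ge0$ be non-increasing and absolutely continuous on $[0,\infty)$, with $\phi(0)\le c_0d^N$ and $\phi(r)^q\le C_0\int_r^\infty(t-r)^{-s}|\phi'(t)|\,dt$ for $0<r<d$. Then $\phi(d)=0$.
\item[(ii)] If $|G\cap B_{2d}(x)|\le c_0d^N$ and $|G\cap B_r(x)|^q\le C_0I_k(G\cap B_r(x),B_r(x)^c)$ for $d<r<2d$, then $|G\cap B_d(x)|=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Integrating the hypothesis of (i) over $(a,b)\subset(0,d)$ gives $(b-a)\phi(b)^q\le C(b-a)^{1-s}\phi(a)$. Hence $y_j:=d^{-N}\phi((1-2^{-j})d)$ satisfies $y_{j+1}\le(C2^{js}y_j)^{1/q}$. Since $1/q>1$, we get $y_j\to0$ if $y_0$ is small.

For every ball $B$ and $y\notin\partial B$, the integral of $k(y-\cdot)$ over the side of $\partial B$ opposite to $y$ is at most $C\dist(y,\partial B)^{-s}$. Thus (ii) follows from (i) with $\phi(r)=|G\cap B_{(2d-r)_+}(x)|$.
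\end{proof}

The last lemma is the concentration-compactness step of \cite{dCNRV,NO}. We recall its proof, which uses only $g\ge0$.

\begin{lemma}[Decomposition]\label{lemCC}
Assume (h1). For every $m>0$ there are at most countably many sets $G^i$ of positive measure with $\sum_i|G^i|=m$ and $\sum_i\cE(G^i)\le e(m)$.
\end{lemma}
\begin{proof}
Let $\{E_n\}$ be a minimizing sequence. Let $x_n^1\ge x_n^2\ge\dots$ be the volumes of $E_n$ in the unit lattice cubes, and let $z_n^j$ be the centres of these cubes. The fractional Sobolev inequality on a cube gives $\sum_j(x_n^j)^q\le C(m+P_s(E_n))\le C$. Since $x_n^j\le m/j$, we obtain $\sum_{j>l}x_n^j\le Cl^{-s/N}$. Along a subsequence, therefore, $x_n^j\to x^j$ with $\sum_jx^j=m$.

We may also assume that each $E_n-z_n^j$ converges in $L^1_{loc}$, by the compact embedding of $W^{s,1}$, and that each $z_n^j-z_n^l$ is eventually constant or diverges. Call $j,l$ equivalent in the first case. Choose one index $i$ in each class and let $G^i$ be the limit of $E_n-z_n^i$. Then $|G^i|\ge\sum_{j\sim i}x^j$.

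For fixed $R$, any finitely many of the balls $B_R(z_n^i)$ are eventually disjoint. Fatou's lemma then gives $\sum_i|G^i|\le m$ and $\sum_i\cE(G^i)\le\liminf_n\cE(E_n)$. It remains to discard the null sets $G^i$.
\end{proof}

\section{Existence of minimizers for every volume}\label{secEx}
The strategy follows \cite{NO}: we show that the family of Lemma \ref{lemCC} consists of finitely many bounded sets, and then assemble them into one. For the first step we cut off the tails and restore the lost volume $\phi$ with a ball centred at a density point. This costs $o(\phi^q)$, which is less than the isoperimetric gain.

\begin{proof}[Proof of Theorem \ref{thmEx}: existence and boundedness]
\emph{Step 1.} Let $A,B$ be bounded, with $A-B\subset B_d$. By (h2) there is $z$ with $|z|>d$ and $K\ge0$ on $B_d(z)$. Then $A+z$ and $B$ are disjoint, and by \eqref{union} their union has energy at most $\cE(A)+\cE(B)$. By induction, finitely many bounded sets $F^i$ of total volume $m$ can be translated to form a set $F$ with $|F|=m$ and
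\begin{equation}\label{glue}
e(m)\le\cE(F)\le\sum_i\cE(F^i).
\end{equation}

\emph{Step 2.} Let $\{G^i\}$ be any family as in Lemma \ref{lemCC}, translated so that $0$ is a point of density one of $G^1$. For $n\ge1$ put
\[
\phi(r):=\sum_{i\le n}|G^i\setminus B_r|+\sum_{i>n}|G^i| .
\]
We can fix $n$ and $r_1$ so that $\phi$ is as small as we wish on $[r_1,\infty)$, and $|B_{r_1}|\ge2m$. Let $r\ge r_1$ with $\phi(r)>0$, and choose $\rho$ with $|B_\rho\setminus G^1|=\phi(r)$. Then $|B_\rho|\le2m$, so $\rho\le r$.

The ratio $\phi(r)/\rho^N$ tends to zero as $\phi(r)\to0$: for small $\rho$ this is the density condition, and otherwise it is obvious. Hence $(1+\rho^{-s})\phi(r)=o(\phi(r)^q)$. The bounded sets $(G^1\cap B_r)\cup B_\rho$ and $G^i\cap B_r$, $2\le i\le n$, have total volume $m$. If $\phi(r_1)$ is small enough, \eqref{glue} and Lemma \ref{lemAdd} give
\[
\sum_i\cE(G^i)\le e(m)\le\sum_{i\le n}\cE(G^i\cap B_r)+\frac{c_*}2\phi(r)^q .
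\]
We apply \eqref{remove} for $i\le n$, the isoperimetric inequality for $i>n$, and the subadditivity of $t\mapsto t^q$. This yields
\[
\frac{c_*}2\phi(r)^q\le2\sum_{i\le n}I_k(G^i\setminus B_r,B_r)\le C\int_r^\infty(t-r)^{-s}|\phi'(t)|\,dt .
\]
By Lemma \ref{lemIter}(i), $\phi(r_1+1)=0$ if $\phi(r_1)$ is small enough. So the family is finite and its members are bounded, and \eqref{glue} produces a minimizer. Step 2, applied to the family consisting of a single minimizer, shows that every minimizer is bounded.
\end{proof}

\subsection{Regularity of the boundary}
Suppose that a bounded set $E$ satisfies, for some $\Lambda$,
\begin{equation}\label{almost}
P_s(E)\le P_s(F)+\Lambda|E\Delta F|\qquad\text{for all bounded }F .
\end{equation}
Then $\partial E$ has the regularity stated in Theorem \ref{thmEx}, by \cite{CaGu,FFMMM,SV}; see the account in \cite[Section 4.1]{NO}. It remains to verify \eqref{almost}.

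\begin{proof}[Proof of Theorem \ref{thmEx}: regularity]
Let $E$ be a minimizer, let $0$ be a point of density one of $E$, and put $F_r:=B_r\setminus E$. Since $e$ is non-decreasing, $\cE(E)\le\cE(E\cup B_r)$. By \eqref{union}, applied to $E^c$, and Lemma \ref{lemAdd},
\[
c_*|F_r|^q\le2I_k(F_r,B_r^c)+C|F_r|\qquad\text{for }r<1 .
\]
For small $r$ the last term can be absorbed. Since $|F_r|=o(r^N)$, Lemma \ref{lemIter}(ii) gives $B_{r_0}\subset E$ for some $r_0>0$.

Let $F$ be bounded, with $\delta:=|E\Delta F|\le1$. As $|B_{r_0}\setminus F|\le\delta$, there is $r\ge r_0$ with $|B_r\setminus F|=\delta$. Then $|F\cup B_r|\ge m$, so Lemma \ref{lemAdd} gives $\cE(E)\le\cE(F\cup B_r)\le\cE(F)+C\delta$, and then $P_s(E)\le P_s(F)+C\delta$. For $\delta>1$, \eqref{almost} holds with any $\Lambda\ge P_s(E)$.
\end{proof}

\section{Non-existence of minimizers for larger tails}\label{secNon}
We adapt the argument of \cite{KM,LO}. A minimizer cannot have wide gaps and is uniformly thick, and this forces a large repulsion at every point.

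\begin{proof}[Proof of Theorem \ref{thmNon}]
Take $L\ge4$ so large that $g_0>k$ outside $B_L$. Then $K(x)<0$ for $|x|>1$. All constants below are independent of $L$ and $m$.

Since $g$ vanishes at infinity, $e(m)\le\sum_i\cE(F^i)$ for finitely many bounded sets of total volume $m$. Using balls with volumes in $[1,2]$, we get $e(m)\le C_1m$ for $m\ge1$.

Let $E$ be a minimizer with $m\ge1$, and let $F\subset E$ with $|F|<m$. Because $g$ is non-increasing, $\cE(tA)\le t^{2N}\cE(A)$ for $t\ge1$. Dilating $E\setminus F$ to volume $m$, we find
\[
\cE(E\setminus F)\ge(1-|F|/m)^2e(m)\ge\cE(E)-2C_1|F| .
\]
With \eqref{remove}, this gives $c_*|F|^q\le2I_k(F,E\setminus F)+2C_1|F|$. Take $F=E\cap B_r(x)$ and use Lemma \ref{lemIter}(ii) with $d=1/2$. We obtain $|E\cap B_1(x)|\ge c_1>0$ for every $x$ in the essential support $\Sigma$ of $E$. In particular, $E$ is bounded.

The set $E$ is not a union of two non-null sets $A,B$ at distance greater than $1$. Otherwise \eqref{union} would give $\cE(E)>\cE(A)+\cE(B)\ge e(m)$. So, for $x\in\Sigma$, either $E\subset B_L(x)$, or $\Sigma$ meets each annulus $\{4j+1\le|y-x|\le4j+3\}$ with $0\le j<\lfloor L/4\rfloor$. In both cases $|E\cap B_L(x)|\ge\min\{m,c_1\lfloor L/4\rfloor\}$. Hence
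\[
C_1m\ge V_g(E)\ge m\min\{m,c_1\lfloor L/4\rfloor\},
\]
which is false if $c_1\lfloor L/4\rfloor>C_1$ and $m>C_1$.
\end{proof}

\section{Behavior of minimizers for large volumes}\label{secLarge}
From now on we assume (h3). Then $\cE(E)=P_K(E)+\|g\|_{L^1}|E|$, so we may minimize $P_K$ instead of $\cE$. We put $\hat e(m):=e(m)-\|g\|_{L^1}m$, which is subadditive by Theorem \ref{thmEx} and \eqref{glue}. By scaling and dominated convergence,
\begin{equation}\label{ballenergy}
P_K(B_R)=(1-\beta+o(1))P_s(B_R)\qquad\text{as }R\to\infty .
\end{equation}

\subsection{Calibrations and the two thresholds}
Let $J$ be radial with $|J|\le Ck$. For a set $F$ put
\[
a_F(z):=|\{x\in F\mid x-z\notin F\}|,\qquad A_J(F):=2\int_{\{z_N>0\}}Ja_F\,dz,\qquad
S_J(F):=2\int_F\int_{B_{|x|}\setminus F}J(x-y)\,dy\,dx .
\]
Then $P_J(F)=\int Ja_F$. The function $a_F$ is subadditive, and it is even if $|F|<\infty$. Let $h(t)$ be the fraction of the unit sphere on which $|\theta_1|<t/2$, and set
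\[
H_J(r):=\int_{\R^N}J(z)\,h(|z|/r)\,dz .
\]
This is the nonlocal mean curvature of $B_r$. The function $h$ is non-decreasing, bounded, and Lipschitz on $[0,1]$, with $h(0)=0$. Moreover $H_k(r)=cr^{-s}$. The following identities express the calibrations of \cite{Cab,Pag} by parallel planes and by concentric spheres.

\begin{lemma}\label{lemCal}
If $F\Delta\HH\subset\Omega$ and $P_s(F;\Omega)<\infty$, then $P_J(F;\Omega)-P_J(\HH;\Omega)=A_J(F)$. If $|E|+P_s(E)<\infty$, then
\begin{equation}\label{cal}
P_J(E)=\int_EH_J(|x|)\,dx+S_J(E).
\end{equation}
\end{lemma}
\begin{proof}
Let $u:=\chi_F-\chi_\HH$. For $z_N>0$,
\[
|\chi_F(x)-\chi_F(x-z)|-|\chi_\HH(x)-\chi_\HH(x-z)|=2\chi_F(x)\chi_{F^c}(x-z)-u(x)+u(x-z).
\]
Integrating in $x$, and then against $J(z)$ over $\{z_N>0\}$, gives the first identity. For $J=k$ this also shows that $A_k(F)$ and $P_s(F;\Omega)$ are finite together.

If $J$ is integrable, then $H_J(|x|)=\int\operatorname{sign}(|y|-|x|)J(x-y)\,dy$. By antisymmetry, pairs in $E\times E$ do not contribute to $\int_EH_J$, and \eqref{cal} follows. For general $J$, truncate near the origin and use dominated convergence.
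\end{proof}

Thus \eqref{g1} says that $A_g(F)\le\gamma_1A_k(F)$ whenever $F\Delta\HH$ is bounded. The next lemma shows that, at the bulk threshold, the interactions seen through a large window have negative total energy.

\begin{lemma}\label{lemWindow}
Suppose that $\gamma_0=1$. Let $\zeta:\R^N\to[0,1]$ be Lipschitz, with $\zeta(0)=1$ and $\zeta=0$ on $\{z_N\ge2\}$. There is $c>0$ such that, for every large $T$, some bounded set $F$ with $P_s(F)<\infty$ satisfies
\[
\int K(z)\zeta(z/T)a_F(z)\,dz\le-cT^{-s}\sup_{B_{2T}}a_F<0 .
\]
\end{lemma}
\begin{proof}
Let $\mu:=(1-\beta)/2$, and choose $\rho$ with $K\ge\mu k$ outside $B_\rho$. Let $T\ge\max\{\rho,2/\mu\}$. Since $\gamma_0=1$, there is a bounded $F$ with $0<P_s(F)<\infty$ and $P_K(F)\le P_s(F)/T$. Write $a:=a_F$ and $\bar a:=\sup_{B_{2T}}a$. From
\[
(1-1/T)P_s(F)\le P_g(F)\le\|g\|_{L^1}\bar a+(1-\mu)P_s(F)
\]
we get $P_s(F)\le C\bar a$.

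Let $D:=B_{3T}(5Te_N)$. For $|z|<2T$, average the inequality $a(z)\le a(y)+a(y-z)$ over $y\in B_T(5Te_N)$. This gives $\bar a\le CT^{-N}\int_Da$. On $D$ we have $\zeta(\cdot/T)=0$ and $K\ge cT^{-N-s}$. On $B_\rho$ we have $|K|(1-\zeta(\cdot/T))\le Ck/T$, and elsewhere $K\ge0$. Therefore
\[
\int K\zeta(\cdot/T)a=P_K(F)-\int K(1-\zeta(\cdot/T))a\le CT^{-1}P_s(F)-cT^{-s}\bar a\le(CT^{-1}-cT^{-s})\bar a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propConst}]
Large balls give $\beta\le\gamma_0$, and Lemma \ref{lemCal} gives $\gamma_1\le\sup g/k$. Testing \eqref{g1} with $\HH\cup(F+te_N)$ and letting $t\to\infty$ gives $\gamma_0\le\gamma_1$.

Suppose that $g\le k$. Choose $\rho$ with $K\ge(1-\beta)k/2$ outside $B_\rho$. By Remark \ref{remHyp} there is an integer $n$ with $K\ge k/2$ in $B_{\rho/n}$. Since $a_F(nz)\le na_F(z)$, we have $A_{k\chi_{B_\rho}}\le n^{1-s}A_{k\chi_{B_{\rho/n}}}$. As $K\ge0$, it follows that $A_k\le CA_K$, and so $\gamma_1<1$.

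Suppose that $\gamma_0>\beta$. The kernel $g/\gamma_0$ satisfies (h3), so we may assume $\gamma_0=1$. Take $T$ and $F$ from Lemma \ref{lemWindow} with $\zeta(z)=(1-|z_N|)_+$, and let $F_t:=\{x_N<t\}\cup(F\cap\{x_N<t+T\})$. Only pairs of points in the slab $\{t<x_N<t+T\}$ contribute to $A_K(F_t)$. Hence
\[
\int_\R A_K(F_t)\,dt=T\int K(z)\zeta(z/T)a_F(z)\,dz<0 .
\]
Each $F_t$ is a bounded perturbation of a translate of $\HH$, so $\gamma_1>1$.
\end{proof}

\subsection{Localization of the threshold inequalities}
Inequalities \eqref{g0} and \eqref{g1} involve $k$ at all scales. We now show that, up to a small loss, they involve only bounded scales and can be transferred to large spheres.

Put $\omega_0:=1$ and $\omega_1(x,y):=2\chi_{\{x_N>y_N\}}$. For $i\in\{0,1\}$, $J\ge0$ and an open set $U$, let
\[
A^i_J(E;U):=\int_{E\cap U}\int_{E^c}\omega_i(x,y)J(x-y)\,dy\,dx .
\]
For $U=\R^N$ this is $P_J(E)$ if $i=0$, and $A_J(E)$ if $i=1$.

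\begin{lemma}[Localization]\label{lemLoc}
Let $\eta,\rho>0$. There are $L,R_1>0$ and a continuous, radial, non-increasing function $w$ with $\chi_{B_\rho}\le w\le\chi_{B_L}$, such that
\begin{align}
A^i_{gw}(E;U)&\le A^i_{(\gamma_iw+\eta\chi_{B_L})k}(E;U+B_L)&&\text{for all $E$, $U$ and $i\in\{0,1\}$},\label{locflat}\\
S_{gw}(E)&\le S_{(\gamma_1w+2\eta\chi_{B_{2L}})k}(E)&&\text{for all $E\supset B_{R_1}$}.\label{locsph}
\end{align}
\end{lemma}
\begin{proof}
\emph{Step 1: one cube.} Let $Q$ be a translate of $(0,\ell)^N$. We claim that
\begin{equation}\label{cube}
\int_{E\cap Q}\int_{Q\setminus E}\omega_i\,g(x-y)\,dy\,dx\le\gamma_i\int_{E\cap Q}\int_{Q\setminus E}\omega_i\Big[k(x-y)+\frac{C}{(|x-y|+\dist(x,\partial Q))^{N+s}}\Big]dy\,dx .
\end{equation}
We may take $Q=(0,\ell)^N$. Let $\Gamma$ be the group generated by the reflections in all faces of $Q$ if $i=0$, and in the faces parallel to $e_N$ if $i=1$. Put $\tilde E:=\bigcup_{\sigma\in\Gamma}\sigma(E\cap Q)$ and $U_n:=(0,n\ell)^{N-i}\times(0,\ell)^i$. We test \eqref{g0} with $F_n=\tilde E\cap U_n$ if $i=0$, and \eqref{g1} with $F_n=\HH\cup(\tilde E\cap U_n)$ if $i=1$.

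The quantity $A^i_g(F_n;\R^N)$ is at least $n^{N-i}$ times the left side of \eqref{cube}. In $A^i_k(F_n;\R^N)$, a contributing pair has $x\in\tilde E\cap U_n$ and $y\in\bigcup_\sigma\sigma Q$. For $i=1$ this is because $y\notin\HH$ and $y_N<x_N$. The pairs with $y\notin U_n$ contribute $O(n^{N-i-s})$. The other pairs have $y\notin\tilde E$, and contribute at most
\[
n^{N-i}\int_{E\cap Q}\int_{Q\setminus E}\omega_i(x,y)\sum_{\sigma\in\Gamma}k(x-\sigma y)\,dy\,dx .
\]
For $x,y\in Q$ and $\sigma\ne\mathrm{id}$ we have $|x-\sigma y|\ge\max\{|x-y|,\dist(x,\partial Q)\}$. The cubes $\sigma Q$ which do not touch $Q$ contribute at most $C\ell^{-N-s}$ to the sum. So the sum is bounded by the bracket in \eqref{cube}. Dividing by $n^{N-i}$ and letting $n\to\infty$ proves the claim.

\emph{Step 2: averaging.} Integrate \eqref{cube} over all translates of $Q$ which meet $U$, and divide by $\ell^N$. Put $z:=x-y$ and $\varepsilon_\ell(z):=\ell^{-1}|z|\chi_{B_{\sqrt N\ell}}(z)$. The normalized measure of all translates containing $x$ and $y$ is $\prod_j(1-|z_j|/\ell)_+$, which differs from $\chi_{B_\ell}(z)$ by at most $C\varepsilon_\ell(z)$. The last term of \eqref{cube} contributes the kernel
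\[
C\chi_{B_{\sqrt N\ell}}(z)\,\ell^{-1}\int_0^\infty(|z|+t)^{-N-s}\,dt\le C\varepsilon_\ell(z)k(z)
\]
at most. Since $g\le C_gk$, we obtain
\[
A^i_{g\chi_{B_\ell}}(E;U)\le A^i_{(\gamma_i\chi_{B_\ell}+C\varepsilon_\ell)k}(E;U+B_{\sqrt N\ell}).
\]
Now average over $\ell\in(\rho,M\rho)$ with the measure $d\ell/(\ell\log M)$. Let $w$ be the average of $\chi_{B_\ell}$, and let $L:=\sqrt NM\rho$. As $\int_0^\infty\varepsilon_\ell(z)\,d\ell/\ell=\sqrt N$ for $z\neq0$, we get \eqref{locflat} for large $M$.

\emph{Step 3: spheres.} Let $\delta\in(0,1/2)$ and $T:=L/\delta$. Choose $R_1\ge2T$ large, and let $|p|\ge R_1/2$. In rotated coordinates with $p=|p|e_N$, define on $B_{10T}(p)$ the map
\[
\Phi(x):=(1+\delta/2)^{-1}(x_1,\dots,x_{N-1},|x|-|p|).
\]
If $R_1$ is large enough, then $(1+\delta)^{-1}|x-y|\le|\Phi(x)-\Phi(y)|\le|x-y|$, and the image of $\Phi$ contains $B_{3T}$. Also, $\Phi_N(x)>\Phi_N(y)$ if and only if $|x|>|y|$.

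Apply \eqref{locflat} with $i=1$ to the set $\Phi(E\cap B_{10T}(p))$, with $U=\Phi(B_T(p))$. All points involved lie in $B_{3T}$, and $\Phi^{-1}(U+B_L)\subset B_{(1+\delta)^2T}(p)$. Both $gw$ and $J_1:=(\gamma_1w+\eta\chi_{B_L})k$ are radial and non-increasing. Changing variables, we obtain
\[
\int_{E\cap B_T(p)}\int_{B_{|x|}\setminus E}(gw)(x-y)\,dy\,dx\le(1+\delta)^{2N}\int_{E\cap B_{(1+\delta)^2T}(p)}\int_{B_{|x|}\setminus E}J_1\Big(\frac{x-y}{1+\delta}\Big)dy\,dx .
\]
If $E\supset B_{R_1}$, only points with $|x|>R_1$ contribute. Integration over $|p|\ge R_1/2$ therefore gives $S_{gw}(E)\le S_{J_2}(E)$, where $J_2:=(1+\delta)^{4N}J_1(\cdot/(1+\delta))$. Since $w$ is uniformly continuous, $J_2\le(\gamma_1w+2\eta\chi_{B_{2L}})k$ for small $\delta$.
\end{proof}

We can now split $K$ into a monotone kernel and a remainder with the right signs. Write $k_\lambda:=\min\{k,\lambda^{-N-s}\}$.

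\begin{proposition}[Splitting of the kernel]\label{propSplit}
Suppose that $\gamma_0<1$. For every small $\eta>0$ there is $\lambda>0$ such that $J:=K-(1-\beta-\eta)k_\lambda$ satisfies
\[
|J|\le\bar J:=\big(2\eta+(C_g+2)\chi_{B_\lambda}\big)k,\qquad P_J(E)\ge0\quad\text{if }P_s(E)<\infty .
\]
If $\gamma_1<1$, we can also arrange that $S_J(E)\ge0$ if $P_s(E)<\infty$ and $E\supset B_{R_1}$, with $R_1=R_1(\eta)$.
\end{proposition}
\begin{proof}
Let $i=1$ if $\gamma_1<1$, and $i=0$ otherwise. Let $\eta<(1-\gamma_i)/4$, and choose $\rho$ with $|g-\beta k|\le\eta k$ outside $B_\rho$. With $w,L,R_1$ from Lemma \ref{lemLoc}, put $J_0:=(\gamma_iw+2\eta\chi_{B_{2L}})k-gw$. Since $\gamma_0\le\gamma_i$, that lemma gives the required signs for $J_0$. Using $\beta\le\gamma_i$, we have
\[
K-J_0=(1-\gamma_i)wk+(1-w)K-2\eta\chi_{B_{2L}}k\ge(1-\gamma_i-3\eta)k .
\]
Outside $B_{2L}$ we have $K-J_0=K\ge(1-\beta-\eta)k$. Choose $\lambda\ge2L$ with $\lambda^{-N-s}\le(1-\gamma_i-3\eta)(2L)^{-N-s}$. Then $K-J_0\ge(1-\beta-\eta)k_\lambda$ everywhere, that is, $J\ge J_0$. So $J$ inherits both signs. Finally, $|J|\le(C_g+2)k$, and $0\le J\le2\eta k$ outside $B_\lambda$.
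\end{proof}

For the monotone part we use the following case of Christ's theorem \cite{Chr}, in the form given in \cite[Section 2.1]{FL}. If $|E|=|B_1|$ and $3/4\le t\le5/4$, then
\begin{equation}\label{christ}
\Delta_t:=V_{\chi_{B_t}}(B_1)-V_{\chi_{B_t}}(E)\ge c(N)\,\alpha(E)^2 .
\end{equation}
For all $t>0$, $\Delta_t\ge0$ by the Riesz rearrangement inequality. We need a stronger remainder, in the spirit of the inequalities of Fusco and Julin \cite{FJ} and of Cinti, Merlino and Ruffini \cite{CMR}. For $|E|=|B_R|$ put
\[
\cM(E):=R^{-s}\int_{E\Delta B_R}\min\big\{\big||x|/R-1\big|,1\big\}\,dx .
\]

\begin{lemma}\label{lemStab}
Let $|E|=|B_R|$ with $R\ge2\lambda$, and translate $E$ so that $B_R$ attains its asymmetry. Then
\[
P_{k_\lambda}(E)-P_{k_\lambda}(B_R)\ge c(N,s)\big(R^{N-s}\alpha(E)^2+\cM(E)\big).
\]
\end{lemma}
\begin{proof}
By scaling, we may take $R=1$ and $\lambda\le1/2$. The left side equals $(N+s)\int_\lambda^\infty\Delta_t\,t^{-N-s-1}dt$. By \eqref{christ}, it suffices to prove that $\cM(E)\le C\Delta_t$ for $3/4\le t\le5/4$.

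The function $W(|x|):=|B_1\cap B_t(x)|$ is non-increasing. Moreover $W'\le-c$ on $[1/2,3/2]$, because the two spheres then meet transversally. The function $u:=\chi_E-\chi_{B_1}$ has zero mean, so
\[
\Delta_t=2\int|u(x)|\,\big|W(|x|)-W(1)\big|\,dx-\iint u(x)u(y)\chi_{B_t}(x-y)\,dx\,dy\ge c\,\cM(E)-\|u\|_{L^1}^2 .
\]
By \eqref{christ} and the choice of the centre, $\|u\|_{L^1}^2\le C\Delta_t$.
\end{proof}

\subsection{Convergence of minimizers to the ball}
Sufficiency of $\gamma_0<1$ follows directly from the splitting. The delicate case is $\gamma_0=1$. There we show that convergence to the ball would force the energy seen through a large spherical window to be almost non-negative, contrary to Lemma \ref{lemWindow}.

\begin{proof}[Proof of Theorem \ref{thmConv}]
We write $m=|B_R|$.

\emph{The case $\gamma_0<1$.} By minimality, Proposition \ref{propSplit} and Lemma \ref{lemStab},
\[
P_K(B_R)\ge P_K(E_m)\ge(1-\beta-\eta)\big(P_{k_\lambda}(B_R)+cR^{N-s}\alpha(E_m)^2\big)
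\]
for large $R$. Since $P_{k_\lambda}(B_R)/P_s(B_R)\to1$, \eqref{ballenergy} gives $\limsup_m\alpha(E_m)^2\le C\eta$. Let $\eta\to0$.

\emph{The case $\gamma_0>1$.} There is a bounded $F$ with $P_K(F)<0$. By subadditivity, $\hat e(m)\le-cm$ for large $m$, so $P_g(E_m)\ge cm$. On the other hand, $P_g(E_m)\le P_g(B_R)+\|g\|_{L^1}\alpha(E_m)m$ and $P_g(B_R)=O(m^q)$. Hence $\liminf_m\alpha(E_m)>0$.

\emph{The case $\gamma_0=1$.} Suppose that $\alpha(E_m)\to0$. Translate $E_m$ so that $F_1:=B_R\setminus E_m$ and $F_2:=E_m\setminus B_R$ have volume $o(m)$. By \eqref{union},
\[
P_K(E_m)=P_K(B_R)+P_K(F_1)+P_K(F_2)+2I_K(F_1,F_2)-2I_K(F_1,B_R^c)-2I_K(F_2,B_R).
\]
Here $P_K(F_j)\ge0$ by \eqref{g0}. The last three terms are bounded in absolute value by $C\int_{F_1\cup F_2}\dist(x,\partial B_R)^{-s}dx=o(R^{N-s})$. With $b:=(1-\beta)c_*$, it follows that
\begin{equation}\label{ehat}
\hat e(m)=(b+o(1))m^q\qquad\text{as }m\to\infty .
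\end{equation}
Choose $m_1$ with $\hat e(m)\ge bm^q/2$ for $m\ge m_1$. For $m<m_1$ use $n\hat e(m)\ge\hat e(nm)$ with $n=\lceil m_1/m\rceil$. This gives
\begin{equation}\label{dilute}
\hat e(m)\ge\tfrac b4\,m\max\{m,m_1\}^{-s/N}\qquad\text{for all }m>0 .
\end{equation}

For $G\subset B_R$ with $P_s(G)<\infty$, set $\theta:=|G|/|B_R|$ and $\cD(G):=P_K(G)-\theta P_K(B_R)$. Fix $\delta\in(0,1)$. We claim that, for large $R$ and with $C$ independent of $\delta$,
\begin{equation}\label{window}
\cD(G)\ge-C\theta\int_{B_R\setminus B_{(1-\delta)R}}\chi_{G^c}(x)(R-|x|)^{-s}\,dx .
\end{equation}
Choose $\theta_0\in(0,1/2)$ small, depending on $\delta$, and then take $R$ large. There are three cases.
\begin{itemize}
\item If $\theta\le\theta_0$, then \eqref{dilute} gives $\cD(G)\ge(c\theta_0^{-s/N}-C)R^{-s}|G|\ge0$.
\item If $\theta_0\le\theta\le1-\theta_0$, then \eqref{ehat} gives $\cD(G)\ge b|B_R|^q(\theta^q-\theta-o(1))\ge0$.
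\item If $\theta\ge1-\theta_0$, put $G':=B_R\setminus G$. By \eqref{union}, \eqref{dilute} and $P_K(B_R)\ge0$,
\[
\cD(G)\ge P_K(G')-2I_K(G',B_R^c)\ge c\theta_0^{-s/N}R^{-s}|G'|-C\int_{G'}(R-|x|)^{-s}\,dx .
\]
If $c\theta_0^{-s/N}\ge C\delta^{-s}$, the first term absorbs the part of the integral over $B_{(1-\delta)R}$. Since $\theta\geq1/2$, this gives \eqref{window}.
\end{itemize}

Now take $F$ from Lemma \ref{lemWindow}, with $T=R$ and $\zeta(z)=|B_1\cap(B_1+z)|/|B_1|$. Put $G_p:=B_R\cap(F+p)$ and $\bar a:=\sup_{B_{2R}}a_F>0$. We have $\int\chi_F(x-p)\chi_{F^c}(y-p)\,dp=a_F(x-y)$. Hence, by Fubini's theorem,
\[
\int\cD(G_p)\,dp=\int_{B_R}\int_{B_R}(Ka_F)(x-y)\,dy\,dx=|B_R|\int K\zeta(\cdot/R)a_F\le-cR^{N-s}\bar a .
\]
On the other hand, write $\theta=|B_R|^{-1}\int_{B_R}\chi_{G_p}$ in \eqref{window} and integrate in $p$. The same identity gives
\[
\int\cD(G_p)\,dp\ge-C\delta^{1-s}R^{N-s}\bar a .
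\]
For small $\delta$ this is a contradiction.
\end{proof}

\subsection{Minimality of large balls}
We compare an arbitrary set with the ball, using the splitting of $K$. The monotone part gains a fixed multiple of $\cM(E)$. For the remainder we first fill a core, where spheres are too curved for Lemma \ref{lemLoc}, and then use \eqref{cal}. Each operation loses only a small multiple of $\cM(E)$.

\begin{proof}[Proof of Theorem \ref{thmBall}(i)]
Let $|E|=|B_R|$ and $P_s(E)<\infty$, and translate $E$ as in Lemma \ref{lemStab}. Take $J,\bar J,\lambda,R_1$ from Proposition \ref{propSplit}. Assume $R\ge4\max\{\lambda,R_1\}$ and put $\varepsilon:=\eta+(\lambda/R)^{1-s}$. The constants $c,C$ below depend only on $N,s,g$.

The form of $\bar J$ gives
\begin{equation}\label{smallJ}
|H_J(R)|+\int\bar J(z)\min\{|z|/R,1\}\,dz\le C\varepsilon R^{-s}.
\end{equation}
Since $h$ is monotone, and Lipschitz on $[0,1]$, we also have, for $t\ge R/4$,
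\begin{equation}\label{lipH}
\begin{aligned}
|H_J(t)-H_J(R)|&\le|H_{\bar J}(t)-H_{\bar J}(R)|\le C\eta|t^{-s}-R^{-s}|+C\lambda^{1-s}|t^{-1}-R^{-1}|\\
&\le C\varepsilon R^{-s}\min\{|t/R-1|,1\}.
\end{aligned}
\end{equation}

For $r\in(R/4,R/2)$ let $F_r:=B_r\setminus E$ and $\tilde E_r:=E\cup B_r$. Note that $|F_r|\le|B_{R/2}\setminus E|\le2R^s\cM(E)$. Apply \eqref{union} to $E^c=F_r\cup\tilde E_r^c$. As $P_J(F_r)\ge0$, we get
\[
P_J(E)\ge P_J(\tilde E_r)-2I_{\bar J}(F_r,B_r^c).
\]
By \eqref{smallJ},
\[
\frac4R\int_{R/4}^{R/2}I_{\bar J}(F_r,B_r^c)\,dr\le|B_{R/2}\setminus E|\int\bar J(z)\min\{4|z|/R,1\}\,dz\le C\varepsilon\cM(E).
\]
So we can fix $r$ with $P_J(E)\ge P_J(\tilde E_r)-C\varepsilon\cM(E)$.

We have $S_J(\tilde E_r)\ge0=S_J(B_R)$ and $|\tilde E_r|=|B_R|+|F_r|$. Also $\tilde E_r\Delta B_R\subset(E\Delta B_R)\setminus B_{R/4}$. Thus \eqref{cal}, \eqref{smallJ} and \eqref{lipH} yield
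\[
P_J(\tilde E_r)-P_J(B_R)\ge\int(\chi_{\tilde E_r}-\chi_{B_R})\big(H_J(|x|)-H_J(R)\big)\,dx+H_J(R)|F_r|\ge-C\varepsilon\cM(E).
\]
Adding the contribution of $k_\lambda$ from Lemma \ref{lemStab}, we conclude that
\[
P_K(E)-P_K(B_R)\ge\big(c(1-\beta-\eta)-C\varepsilon\big)\cM(E)\ge0,
\]
provided that we first fix $\eta$ small and then take $R$ large.

Finally, let $\gamma\in(\gamma_1,1)$. The kernel $g/\gamma$ satisfies (h3), and its interface constant is $\gamma_1/\gamma<1$. Applied to this kernel, the last inequality reads
\[
P_g(E)-P_g(B_R)\le\gamma\big(P_s(E)-P_s(B_R)\big)\qquad\text{for large }R .
\]
This is the estimate in (i). Uniqueness follows from the equality case of the isoperimetric inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBall}(ii)]
There are $\Omega$ and $F$ with $F\Delta\HH\subset\Omega$, $P_s(F;\Omega)<\infty$ and $P_K(F;\Omega)<P_K(\HH;\Omega)$. Let $D_R:=B_R(-Re_N)$ and $G_R:=(F\cap\Omega)\cup(D_R\setminus\Omega)$. As $R\to\infty$, $\chi_{D_R}\to\chi_\HH$ pointwise.

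The interactions on $\Omega\times\Omega^c$ converge by dominated convergence. Those of $G_R$ on $\Omega\times\Omega$ do not depend on $R$. Those of $D_R$ on $\Omega\times\Omega$ converge too, because pairs at distance less than $\delta$ contribute $O(\delta^{1-s})$, uniformly in $R$. Therefore
\[
P_K(G_R)-P_K(D_R)=P_K(G_R;\Omega)-P_K(D_R;\Omega)\longrightarrow P_K(F;\Omega)-P_K(\HH;\Omega)<0 .
\]
Define $R'$ by $|B_{R'}|=|G_R|$, so that $|B_{R'}\Delta B_R|\le|\Omega|$. By \eqref{cal} and $|H_K(t)|\le Ct^{-s}$, we have $P_K(B_{R'})-P_K(B_R)\to0$. Hence $P_K(G_R)<P_K(B_{R'})$ for large $R$. The volume $|G_R|$ is continuous in $R$ and tends to infinity, so it takes every large value.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}
\bibitem{BDT} L. Bronsard, K. DeMason, I. Topaloglu, \emph{The liquid drop model with a Yukawa potential: existence of minimizers and sharp stability of the ball}, arXiv:2608.19340.
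\bibitem{Cab} X. Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. 199 (2020).
\bibitem{CaGu} M. C. Caputo, N. Guillen, \emph{Regularity for non-local almost minimal boundaries and applications}, arXiv:1003.2470.
\bibitem{Car} D. Carazzato, \emph{A note on some non-local variational problems}, arXiv:2107.11848.
\bibitem{CDR} X. Cheng, S. Daneri, E. Runa, \emph{On the existence of minimizers for the generalized liquid drop model}, arXiv:2610.40500.
\bibitem{CG} O. Chodosh, M. Gianocca, \emph{No compromise in the liquid drop model}, arXiv:2608.11517.
\bibitem{Chr} M. Christ, \emph{A sharpened Riesz--Sobolev inequality}, arXiv:1706.02007.
\bibitem{CMR} E. Cinti, E. M. Merlino, B. Ruffini, \emph{A strong quantitative form of the fractional isoperimetric inequality}, arXiv:2511.14885.
\bibitem{dCNRV} A. Di Castro, M. Novaga, B. Ruffini, E. Valdinoci, \emph{Nonlocal quantitative isoperimetric inequalities}, Calc. Var. Partial Differential Equations 54 (2015).
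\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015).
\bibitem{FL} R. L. Frank, E. H. Lieb, \emph{Proof of spherical flocking based on quantitative rearrangement inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 22 (2021); arXiv:1909.04595.
\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008).
\bibitem{FJ} N. Fusco, V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014).
\bibitem{GMP} M. Goldman, B. Merlet, M. Pegon, \emph{Uniform $C^{1,\alpha}$-regularity for almost-minimizers of some nonlocal perturbations of the perimeter}, arXiv:2209.11006.
\bibitem{KM} H. Kn\"upfer, C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: the general case}, Comm. Pure Appl. Math. 67 (2014).
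\bibitem{LO} J. Lu, F. Otto, \emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model}, Comm. Pure Appl. Math. 67 (2014).
\bibitem{MP} B. Merlet, M. Pegon, \emph{Large mass rigidity for a liquid drop model in 2D with kernels of finite moments}, J. \'Ec. polytech. Math. 9 (2022).
\bibitem{NO} M. Novaga, F. Onoue, \emph{Existence of minimizers for a generalized liquid drop model with fractional perimeter}, Nonlinear Anal. 224 (2022), 113078; arXiv:2112.14505.
\bibitem{Pag} V. Pagliari, \emph{Halfspaces minimise nonlocal perimeter: a proof via calibrations}, Ann. Mat. Pura Appl. 199 (2020).
\bibitem{Peg} M. Pegon, \emph{Large mass minimizers for isoperimetric problems with integrable nonlocal potentials}, Nonlinear Anal. 211 (2021).
\bibitem{SV} O. Savin, E. Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension 2}, Calc. Var. Partial Differential Equations 48 (2013).
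\end{thebibliography}
\end{document}
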